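\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inn}{\mathrm{in}}

\title{Continuous Credit Networks and Centers of Mass:\\ Monotonicity and Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A payment in a network of payment channels fails when the escrowed funds sit on the wrong side of a cut. Goel and Ramseyer proved that if the sender and receiver share a channel at least as large as the payment, then adding capacity anywhere cannot make failure more likely. Their proof relies on the volume formula for zonotopes and the Rayleigh property of graphic matroids.

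We prove this theorem from the definitions in about a page, with no volume formula, determinant or spanning tree. The state space splits into centrally symmetric pieces, one where the payment succeeds and one for each cut that can block it. Averaging the centers of the pieces gives Kirchhoff's current law, and monotonicity follows by completing a square.

We also give a short proof of their exact sampling theorem, by an algorithm that solves no linear programs. Finally, we show that their further claim of monotonicity for all sufficiently small payments fails on a network with seven vertices, and we prove a corrected version. The example disproves the monotonicity conjecture in the continuous model.
\end{abstract}

\section{Introduction}

\subsection{Problem Motivation}

A payment channel is a fixed deposit whose ownership is divided between two agents. One agent pays the other by changing the division, and agents with no common channel pay each other through intermediaries. Since nobody can hand over more of a deposit than they own, some payments cannot be routed. In a Layer-2 protocol these must be settled on the blockchain, so their frequency limits the throughput of the system.

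The probability that a given payment can be routed from a random state of the network is called its \emph{liquidity}. Dandekar et al.~\cite{DGGP} studied liquidity for payments of unit size. Goel and Ramseyer~\cite{GR} introduced a model with real-valued payments, in which the states form a convex polytope and symmetric random trading leads to the uniform distribution on it. We work in their model.

\subsection{Monotonicity}

Enlarging a channel creates new ways to route money, but it also changes the distribution of the state. It is therefore not obvious that it helps other users. The \emph{monotonicity conjecture}, in the form given in~\cite[Section 5]{GR}, says that raising a capacity never lowers the liquidity of a payment. The central theorem of that paper proves the conjecture for a payment of size $k$ between agents who share a channel of capacity at least $k$. The payment may use the whole network, and the enlarged channel is arbitrary.

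The proof in~\cite{GR} has four steps. It identifies the successful states with a smaller zonotope. It expands volumes as sums of determinants by Shephard's formula~\cite{Shephard}. It evaluates these determinants to obtain the spanning tree polynomial. Finally, it quotes the Rayleigh inequality for that polynomial~\cite{CW,Kirchhoff}. The shortest treatment of the last step that we know is that of Skorupinski~\cite[Section 2]{Sko}, written for unimodular zonotopes. It keeps the determinant expansion and then applies the Cauchy--Binet formula, the matrix determinant lemma and the Sherman--Morrison formula.

\subsection{Our Results}

\begin{enumerate}
\item In Sections~\ref{sec:model} and~\ref{sec:mono} we prove the monotonicity theorem at full strength without any of these tools (Theorem~\ref{thm:mono}). For each vertex $u$, let $\varphi(u)$ be the probability that the payment fails and $u$ lies on the sender's side of the bottleneck. The equation saying that the mean state is the center of the state space turns out to say that $\varphi$ is an electrical potential. These two sections use no outside results.

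\item In Section~\ref{sec:sampling} we reprove the exact sampling theorem of~\cite{GR}. For $n+1$ agents and $m$ channels, their recursive algorithm takes time $O(m(\beta(m)+m^\omega))$, where $\beta(m)$ is the cost of a linear program with $O(m)$ constraints and $\omega$ is the matrix multiplication exponent. Ours draws a random spanning tree and one uniform number for each of its edges, in time $O(mn^\omega)$.

\item Section 5.2 of~\cite{GR} also states that every network is monotone for all payments below some positive size. This statement is false, and so is the conjecture. In Section~\ref{sec:small} we give a network in which doubling one channel lowers the liquidity of every sufficiently small payment between two of the agents. We also prove that the loss is always $O(k^2)$, and that small payments do benefit when the enlarged channel joins vertices at different potentials.
\end{enumerate}

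\subsection{Related Work}

We describe a state by the wealth of each agent. This is the score vector used in~\cite{DGGP}, and it is an affine image of the description in~\cite{GR}. Pickhardt~\cite{Pickhardt} develops the polytope of wealth vectors and its cut inequalities for the Lightning network. Lemma~\ref{lem:feasible} appears in both~\cite{GR} and~\cite{Pickhardt}.

The closest precursor of our main argument is the work of Dall and Pfeifle~\cite{DP}. They relate the facet centers of a graphical zonotope to the Laplacian, and use this to prove the matrix-tree theorem by dissection. We use the same centers, but we only average them. The resulting formula for $\varphi$ is a geometric counterpart of Kirchhoff's formula for potentials in terms of two-tree forests~\cite{Kirchhoff}. Its consequence, that the failure probability is $k$ times the effective resistance, is due to~\cite{GR}; what we contribute is the derivation. Our last step is the standard energy proof of Rayleigh's monotonicity law (see~\cite{DS}), written as a single identity.

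The tiling in Section~\ref{sec:sampling} is known. Tilings of zonotopes by parallelepipeds go back to Shephard~\cite{Shephard}. Dyer and Frieze~\cite{DF} obtain them from a linear cost, and Backman, Baker and Yuen~\cite{BBY} describe the tiles by fundamental cycles. In~\cite{DF,GBV} a random point of a zonotope is used to produce a random basis. We run this correspondence backwards, and we include its proof.

\section{The Network Model}\label{sec:model}

A network consists of a set $V$ of $n+1\ge2$ agents and capacities $c(u,v)=c(v,u)\ge0$ on pairs of distinct agents. The pairs with positive capacity are the \emph{channels}, and we assume that they form a connected graph $G$. A \emph{configuration} $w$ specifies the amount $w(u,v)\ge 0$ that $u$ owns in its channel with $v$, subject to $w(u,v)+w(v,u)=c(u,v)$.

Fix a sender $x$ and a receiver $y\ne x$. A payment of size $k$ \emph{succeeds} from $w$ if some flow of value $k$ from $x$ to $y$ sends at most $w(u,v)$ along each ordered pair $(u,v)$. Executing the payment moves the amount sent along $(u,v)$ from $w(u,v)$ to $w(v,u)$.

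\subsection{Definitions and Basic Properties}

We write $\one_S\in\R^V$ for the indicator vector of a set $S$, and we put $d=\one_x-\one_y$.

\begin{definition}
The \emph{state} of a configuration $w$ is the vector $z\in\R^V$ given by
\[
z(u)=\sum_{v\ne u}\Bigl(w(u,v)-\tfrac12c(u,v)\Bigr).
\]
The set of all states is denoted $Z$.
\end{definition}

The set $Z$ is an affine image of a box, so it is a convex polytope. It lies in the hyperplane $\sum_u z(u)=0$, and it has full dimension there because $G$ is connected. We measure volume in the coordinates $z(u)$, $u\neq y$. Exchanging the two shares of every channel shows that $Z=-Z$.

\begin{lemma}\label{lem:feasible}
A payment of size $k$ succeeds from a configuration with state $z$ if and only if $z-kd\in Z$.
\end{lemma}

\begin{proof}
Executing the payment produces the state $z-kd$. Conversely, let $w$ and $w'$ have states $z$ and $z-kd$. Send $\max\{w(u,v)-w'(u,v),0\}\le w(u,v)$ along each pair $(u,v)$. Since $w-w'$ is antisymmetric, the net outflow at $u$ is $\sum_v(w(u,v)-w'(u,v))=kd(u)$.
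\end{proof}

\begin{definition}
The \emph{failure probability} $f_c(k)$ is the probability that $z-kd\notin Z$ when $z$ is uniform in $Z$. The \emph{liquidity} is $1-f_c(k)$.
\end{definition}

This agrees with~\cite{GR}. The case $k=0$ of the proof above shows that two configurations have the same state exactly when they differ by a circulation, so our states are their cycle-equivalence classes. Their edge directions sum to zero around cycles and span $\R^n$, so they are the images of the vectors $\one_u-\one_v$ under a linear isomorphism. Their coordinates are therefore an invertible affine function of $z$, and the two uniform measures coincide.

\begin{definition}
The \emph{Laplacian} is the symmetric matrix $L$ with $(L\varphi)(u)=\sum_{v\neq u} c(u,v)(\varphi(u)-\varphi(v))$. Thus
\[
\langle\varphi,L\varphi\rangle=\sum_{\{u,v\}}c(u,v)\bigl(\varphi(u)-\varphi(v)\bigr)^2 .
\]
Since $G$ is connected, $L\psi=d$ has a solution, unique up to an additive constant. We call $\psi$ the \emph{potential} and $R=\psi(x)-\psi(y)$ the \emph{effective resistance}.
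\end{definition}

\section{Liquidity Analysis and Monotonicity}\label{sec:mono}

\subsection{Liquidity Analysis}

A \emph{cut} is a set $S\subset V$ that contains $x$ but not $y$. The amount that $S$ owns on the channels leaving it is an affine function of the state:
\[
\out_S(z)=\sum_{u\in S,\,v\notin S}w(u,v)=\langle \one_S,z\rangle+\tfrac12\sum_{u\in S,\,v\notin S}c(u,v).
\]
Let $F_S=\{z\in Z:\out_S(z)=0\}$ be the set of states in which $S$ is exhausted. In these states each channel $(u,v)$ with $u\in S$ and $v\notin S$ contributes $-\frac12c(u,v)(\one_u-\one_v)$ to $z$, for a total of $-\frac12L\one_S$. The other channels are unconstrained, and exchanging their shares negates their contribution. Hence $F_S$ is centrally symmetric about $-\frac12L\one_S$.

\begin{theorem}\label{thm:potential}
If $0<k\le c(x,y)$, there is a vector $\varphi\in\R^V$ with
\[
L\varphi=kd\qquad\text{and}\qquad\langle\varphi,d\rangle=f_c(k).
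\]
In other words, $f_c(k)=kR$.
\end{theorem}

\begin{proof}
We first show that the failing states are the union, over all cuts $S$, of the prisms
\[
P_S=\{z+td: z\in F_S,\ 0\le t<k\}.
\]
If the payment fails, send the largest feasible amount $t<k$ instead. Afterwards, the vertices reachable from $x$ along pairs with $w(u,v)>0$ do not include $y$, so they form an exhausted cut $S$. The original state therefore lies in $P_S$. Conversely, in a state $z\in F_S$ the agent $y$ owns the whole channel $xy$, and so can pay $x$ any amount $t<k\le c(x,y)$. Thus $z+td\in Z$, and the payment fails there because $\out_S(z+td)=t<k$.

On $P_S$ we have $\out_S\le\out_{S'}$ for every cut $S'$, since this holds on $F_S$ and adding $td$ adds $t$ to both sides. Distinct prisms therefore meet only within a hyperplane $\out_S=\out_{S'}$, which has probability zero.

Let $\rho_S$ be the probability of $P_S$, so that $\sum_S\rho_S=f_c(k)$. Up to a null set, $P_S$ is centrally symmetric about $\frac12(kd-L\one_S)$. The set $Z\cap(Z+kd)$ of successful states is centrally symmetric about $\frac12kd$, and $Z$ is centrally symmetric about $0$. Computing the mean state piece by piece gives
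\[
0=\Bigl(1-\sum_S\rho_S\Bigr)\frac{kd}{2}+\sum_S\rho_S\,\frac{kd-L\one_S}{2}
=\frac12\Bigl(kd-L\sum_S\rho_S\one_S\Bigr).
\]
So $\varphi=\sum_S\rho_S\one_S$ satisfies $L\varphi=kd$. It also has $\varphi(x)=f_c(k)$ and $\varphi(y)=0$.
\end{proof}

\subsection{Monotonicity}

\begin{theorem}[Goel and Ramseyer]\label{thm:mono}
Let $0<k\le c(x,y)$, and let $c'$ be obtained from $c$ by raising the capacities of any pairs, which need not already be channels and may involve $x$ or $y$. Then $f_{c'}(k)\le f_c(k)$.
\end{theorem}

\begin{proof}
Let $L'$ be the Laplacian of $c'$, and take $\varphi$ and $\varphi'$ from Theorem~\ref{thm:potential} for the two networks. Since $L\varphi=L'\varphi'=kd$,
\begin{equation}\label{eq:square}
\begin{aligned}
\langle\varphi-\varphi',L(\varphi-\varphi')\rangle+\langle\varphi',(L'-L)\varphi'\rangle
&=\langle\varphi,L\varphi\rangle-2\langle\varphi',L\varphi\rangle+\langle\varphi',L'\varphi'\rangle\\
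&=k\langle\varphi,d\rangle-k\langle\varphi',d\rangle .
\end{aligned}
\end{equation}
The left side is a sum of squares with the nonnegative coefficients $c$ and $c'-c$. The right side is $k\bigl(f_c(k)-f_{c'}(k)\bigr)$.
\end{proof}

This completes the proof of the main theorem. The remaining sections concern the other two results of~\cite{GR} described in the introduction.

\section{Efficient Sampling}\label{sec:sampling}

Orient the $m$ channels. For $e=(u,v)$, put $c_e=c(u,v)$, $d_e=\one_u-\one_v$ and $t_e=w(u,v)-c_e/2$. A configuration is then a vector $t$ with $|t_e|\le c_e/2$, and its state is $\sum_e t_ed_e$. Give the $i$th channel the price $\gamma_e=2^i$, and let the \emph{cost} of $t$ be $\sum_e\gamma_et_e$. No signed sum of prices around a cycle is zero.

Let $T$ be a spanning tree. Among configurations with a given state, the coordinates outside $T$ determine those on $T$. The cost is then a constant plus $\sum_{e\notin T}r_et_e$, where $r_e\ne0$ is the signed sum of prices around the cycle that $e$ closes in $T$. Let $W_T$ be the set of configurations with
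\begin{equation}\label{eq:offtree}
t_e=-\sgn(r_e)\,c_e/2\qquad\text{for all }e\notin T,
\end{equation}
and let $Z_T$ be the set of their states.

\begin{lemma}\label{lem:tiling}
Each $Z_T$ is a parallelepiped of volume $\prod_{e\in T}c_e$, and these sets partition $Z$ up to null sets. In particular, $\vol Z$ equals $\Gamma(G):=\sum_T\prod_{e\in T}c_e$.
\end{lemma}

\begin{proof}
The sides of $Z_T$ are the vectors $c_ed_e$ with $e\in T$. If we root $T$ at $y$ and order vertices and edges by depth, they form a triangular matrix with diagonal entries $\pm c_e$. This gives the volume.

By~\eqref{eq:offtree}, a configuration in $W_T$ is the unique cheapest one with its state. A state in $Z_T\cap Z_{T'}$ with $T\neq T'$ therefore comes from a configuration in $W_T\cap W_{T'}$. This configuration has $|t_e|=c_e/2$ for $e\in T\setminus T'$, so the state is on the boundary of $Z_T$.

Now take any state and a cheapest configuration $t$ with that state. The channels with $|t_e|<c_e/2$ contain no cycle, since pushing money around it in one of the two directions would lower the cost. If there are fewer than $n$ such channels, the state lies in one of finitely many hyperplanes. Otherwise they form a spanning tree $T$. This tree can absorb any small change of a coordinate outside it, so minimality forces~\eqref{eq:offtree}.
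\end{proof}

We count an arithmetic operation on reals, or a uniform draw from an interval, as one step.

\begin{theorem}\label{thm:sampling}
An exactly uniform state, together with a configuration representing it, can be sampled in time $O(mn^\omega)$.
\end{theorem}

\begin{proof}
Draw a spanning tree $T$ with probability $\prod_{e\in T}c_e/\Gamma(G)$. Draw $t_e$ uniformly and independently from $[-c_e/2,c_e/2]$ for $e\in T$, and set the other coordinates by~\eqref{eq:offtree}. By Lemma~\ref{lem:tiling}, the resulting state is uniform. Given $T$, all of this takes time $O(mn)$.

To draw $T$, go through the channels in order, keeping a current multigraph $H$ that starts as $G$. Discard $e$ if it has become a loop. Otherwise, with probability $c_e\Gamma(H/e)/\Gamma(H)$ put $e$ in $T$ and contract it, and with the remaining probability delete it. These are the correct conditional probabilities. By the matrix-tree theorem~\cite{Kirchhoff}, $\Gamma(H)$ is the determinant of the Laplacian of $H$ with the row and column of one vertex removed. Each channel therefore takes time $O(n^\omega)$.
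\end{proof}

Since $n\le m$, this implies the bound in~\cite{GR}.

\section{A Note on Small Transactions, and Future Work}\label{sec:small}

For agents with no common channel, the argument in~\cite[Section 5.2]{GR} compares the derivatives of $f_c$ and $f_{c'}$ at $k=0$. It handles a tie by asserting that a tie occurs only when no cycle contains both the enlarged channel and the pair $xy$. But a balanced Wheatstone bridge also produces a tie. The comparison then passes to terms of higher order, and these can go the wrong way.

\begin{theorem}\label{thm:counter}
Consider the network on $\{x,y,a,b,p,q,s\}$ with the following channels.
\[
\begin{array}{lccccc}
\toprule
\text{channels} & xa,\ by,\ pq & ap,\ qb & xq,\ py & sb,\ sp,\ sq & sa\\
\midrule
\text{capacity} & 1 & 2 & 4+\varepsilon & \varepsilon & \eta\varepsilon\\
\bottomrule
\end{array}
\]
For every sufficiently small $\varepsilon>0$ there is a $k_0>0$ such that raising $\eta$ from $1$ to $2$ strictly lowers the liquidity of every payment from $x$ to $y$ of size $0<k<k_0$.
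\end{theorem}

The following version of the claim is true. The upper bound $f_c(k)\le kR$ in it is from~\cite{GR}.

\begin{theorem}\label{thm:small}
Let $\lambda$ be the smallest capacity of a channel in $c$.
\begin{enumerate}
\item For every $k>0$ we have $kR(1-nk/\lambda)\le f_c(k)\le kR$. Consequently $f_{c'}(k)\le f_c(k)+nRk^2/\lambda$ for every $c'\ge c$.
\item Suppose that $\psi(a)\ne\psi(b)$, and let $c_h$ be obtained by adding $h>0$ to $c(a,b)$. Then there is a $\hat k>0$ such that $f_{c_h}(k)<f_c(k)$ for $0<k<\hat k$. If $c(a,b)>0$, one $\hat k$ works for all $h$.
\end{enumerate}
\end{theorem}

Both proofs are in the appendix. It would be interesting to know how much liquidity can be lost by adding capacity, and which graphs are monotone for all capacities and payment sizes. Our example does not decide the discrete conjecture for unit payments, which concerns negative correlation in random forests~\cite{GW}.

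\section{Conclusion}

Electrical networks enter the study of liquidity because the states in which a cut $S$ is exhausted are centered at $-\frac12L\one_S$. When the sender and receiver share a large enough channel, the failing states are prisms over these sets, and averaging their centers gives the failure probability and its monotonicity. Without such a channel the prisms can extend outside the state space, and monotonicity can fail even for arbitrarily small payments.

\appendix
\section{Section \ref{sec:small} Omitted Proofs}

As in~\cite{GR}, we slice $Z$ into chords parallel to $d$. Let $Y$ be the projection of $Z$ onto the coordinates other than $x$ and $y$. Over each point of $Y$ lies a chord $z_0+[0,\ell]d$, and we regard $\ell$ as a function on $Y$. Write $t_+=\max\{t,0\}$.

\begin{lemma}\label{lem:chords}
We have $\vol Y=R\vol Z$, and for every $k>0$,
\[
f_c(k)=\frac1{\vol Z}\int_Y\min\{k,\ell\}=kR-\frac1{\vol Z}\int_Y(k-\ell)_+ .
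\]
\end{lemma}

\begin{proof}
Nothing can be sent from the endpoint $z_0$ of a chord, so $z_0$ lies in some $F_S$, and no other point of the chord lies in any $F_S$. Hence the prisms $P_S$ from the proof of Theorem~\ref{thm:potential} cover exactly $z_0+[0,k)d$ on the line of each chord. They may now leave $Z$, but they still overlap only in null sets. Their total volume is thus $k\vol Y$, and together with $Z+kd$ they partition $Z+[0,k]d$ up to null sets. This last set is centrally symmetric about $kd/2$, and taking first moments about that point gives
\[
(\vol Z)\,kd=L\sum_S(\vol P_S)\one_S .
\]
By the definition of $R$, it follows that $\sum_S\vol P_S=kR\vol Z$, so $\vol Y=R\vol Z$. Finally, the payment fails on a length $\min\{k,\ell\}=k-(k-\ell)_+$ of each chord.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

Call a spanning forest \emph{separating} if it has exactly three trees, with vertex sets $A\ni x$, $B\ni y$ and $C$, and no channel of $G$ joins $A$ to $B$. The weight of a forest is the product of its capacities. Let $Q(G)$ be the total weight of the separating forests.

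\begin{lemma}\label{lem:second}
If $c(x,y)=0$, then $f_c(k)=kR-k^2\,Q(G)/\Gamma(G)+O(k^3)$ as $k\to0$.
\end{lemma}

\begin{proof}
For any vertex set $C$, define $\out_C$ as in Section~\ref{sec:mono}, and put $\inn_C=\out_{V\setminus C}$. The length of the chord through $z$ is the most that $x$ can send to $y$ plus the most that $y$ can send to $x$. By the max-flow min-cut theorem, this is the minimum of $\out_S(z)+\inn_{S'}(z)$ over pairs of cuts $S,S'$. Put
\[
A=S\cap S',\qquad B=V\setminus(S\cup S'),\qquad C=S\setminus S',\qquad C'=S'\setminus S,
\]
and let $c(A,B)$ be the total capacity between $A$ and $B$. Sorting the channels by the parts that they join gives
\[
\out_S+\inn_{S'}=c(A,B)+\out_C+\inn_{C'}=:g .
\]
Thus $\ell$ is the minimum of finitely many nonnegative affine functions $g$ on $Y$.

If $c(A,B)>0$, then $g$ is bounded away from zero and plays no role for small $k$. Otherwise, the condition $g=0$ fixes the shares of every channel between different parts and leaves the channels inside the parts free. The face $\{g=0\}$ of $Y$ is then a translate of the product of the state spaces of the connected components of the four parts. (Dropping the coordinates $x$ and $y$ loses nothing, since they lie in different components.) If there are $j$ components, this face has dimension $|V|-j$, so its codimension in $Y$ is $j-2$. Since $G$ is connected, $C\cup C'\neq\emptyset$ and $j\ge3$.

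The face is therefore a facet exactly when one of $C,C'$ is empty and the other three parts are connected. So each partition $(A,B,C)$ arising from a separating forest gives two facets, with $g=\out_C$ and $g=\inn_C$, and no other $g$ gives a facet. These facets are all distinct, because their outer normals are $\mp\one_C$ and $C$ determines $A$ and $B$.

For such a facet, replace one coordinate in $C$ by $g$, a change of variables that preserves volume. By Lemma~\ref{lem:tiling} the slice $\{g=0\}$ has volume $\Gamma(G[A])\Gamma(G[B])\Gamma(G[C])$. Since $Y$ is a polytope, the volume of the slice $\{g=t\}$ differs from this by $O(t)$. Hence
\[
\int_Y(k-g)_+=\tfrac12k^2\,\Gamma(G[A])\,\Gamma(G[B])\,\Gamma(G[C])+O(k^3).
\]
Summing over the facets gives $k^2Q(G)+O(k^3)$.

It remains to bound the other contributions. Suppose that an affine function $g\ge0$ vanishes on a nonempty face of $Y$. When a point with $g\le k$ is written as a convex combination of vertices, those outside the face have total weight $O(k)$, so the point is within $O(k)$ of the face. Thus $\{g\le k\}$ has volume $O(k^2)$ if the zero set of $g$ has codimension at least two or is empty. Apply this to each remaining $g$, and to $g_1+g_2$ for each pair of distinct facets. It follows that, outside a set of volume $O(k^2)$, the function $(k-\ell)_+$ equals the sum of $(k-g)_+$ over the facets. Both functions are $O(k)$ everywhere. Therefore $\int_Y(k-\ell)_+=k^2Q(G)+O(k^3)$, and Lemmas~\ref{lem:chords} and~\ref{lem:tiling} finish the proof.
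\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Give the vertices $x,q,a,s,b,p,y$ the values $2,1,0,0,0,-1,-2$, in that order. Applying $L$ to this vector gives $2+(4+\varepsilon)$ at $x$. It gives $-2+2=0$ at $a$, $-\varepsilon+\varepsilon=0$ at $s$, and $-(4+\varepsilon)+2+2+\varepsilon=0$ at $q$. The values at $y,b,p$ are the negatives of those at $x,a,q$. The image is thus $(6+\varepsilon)d$, and $R=4/(6+\varepsilon)$ for every $\eta$. By Lemma~\ref{lem:second}, it suffices to show that $Q(G)/\Gamma(G)$ is strictly smaller at $\eta=2$ than at $\eta=1$.

Let $G_0$ be the network with $s$ deleted and $\varepsilon=0$. In a separating forest of $G_0$, the set $C$ is a connected subset of the path $a,p,q,b$. It must meet both of the routes $x,a,p,y$ and $x,q,b,y$, so it contains $p$ and $q$. There are therefore four separating forests,
\[
\{pq,ap,qb\},\qquad\{pq,xa,qb\},\qquad\{pq,ap,by\},\qquad\{pq,xa,by\},
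\]
with weights $4$, $2$, $2$ and $1$.

In a separating forest of $G$ the vertex $s$ is not isolated, because $G_0$ is connected. The forests in which $s$ has degree at least two have total weight $O(\varepsilon^2)$. The rest are obtained by attaching $s$ as a leaf to one of the four forests above. In the first three, $A=\{x\}$ or $B=\{y\}$. As $s$ is adjacent to neither $x$ nor $y$, it may be attached to any of its four neighbors. In the fourth, $a\in A$ and $b\in B$, so $s$ must join $C$, through $p$ or $q$. Counting spanning trees in the same way, we get
\[
Q(G)=\bigl(8(3+\eta)+2\bigr)\varepsilon+O(\varepsilon^2),\qquad
\Gamma(G)=(3+\eta)\,\Gamma(G_0)\,\varepsilon+O(\varepsilon^2).
\]
Hence
\[
\lim_{\varepsilon\to0}\frac{Q(G)}{\Gamma(G)}=\frac1{\Gamma(G_0)}\Bigl(8+\frac2{3+\eta}\Bigr).
\]
This is $8.5/\Gamma(G_0)$ at $\eta=1$ and $8.4/\Gamma(G_0)$ at $\eta=2$. Fix any $\varepsilon>0$ small enough that the strict inequality persists, and then let $k\to0$ in Lemma~\ref{lem:second}.
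\end{proof}

\subsection{Proof of Theorem \ref{thm:small}}

\begin{proof}
(1) The upper bound is immediate from Lemma~\ref{lem:chords}. For the lower bound we may assume $k<\lambda$. When every channel is evenly split, $x$ and $y$ can each send $\lambda/2$ to the other along a path, so $\pm\lambda d/2\in Z$. By convexity, $(1-k/\lambda)Z+[-k/2,k/2]d\subset Z$. Thus $\ell\ge k$ on $(1-k/\lambda)Y$, and Lemma~\ref{lem:chords} gives
\[
f_c(k)\ge kR(1-k/\lambda)^{n-1}\ge kR(1-nk/\lambda).
\]
Let $\psi'$ and $R'$ be the potential and resistance for $c'\ge c$. The algebraic identity~\eqref{eq:square}, applied to $\psi$ and $\psi'$ with $k=1$, reads
\[
R-R'=\langle\psi-\psi',L(\psi-\psi')\rangle+\langle\psi',(L'-L)\psi'\rangle\ge0 .
\]
So $f_{c'}(k)\le kR'\le kR\le f_c(k)+nRk^2/\lambda$.

(2) Take $c'=c_h$. If $R'=R$, the last display forces $\psi-\psi'$ to be constant and $\psi'(a)=\psi'(b)$, contrary to $\psi(a)\ne\psi(b)$. So $R'<R$, and part (1) gives $f_{c_h}(k)\le kR'<f_c(k)$ for $0<k<\lambda(1-R'/R)/n$.

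To make the threshold independent of $h$, we follow the idea in~\cite{GR} of showing that the volumes involved are affine in $h$. Suppose that $e=(a,b)$ is a channel and $k\le c_e$. Put $I=[-h/2,h/2]d_e$ and $K=Z\cap(Z+kd)$. The state space of $c_h$ is $Z+I$, and by Lemma~\ref{lem:feasible} every state in $K+I$ is successful. Conversely, a successful payment in $c_h$ can be routed without cycles, so that it changes $t_e$ by at most $k\le c_e$. The values of $t_e$ before and after the payment then both lie in $\sigma+[-c_e/2,c_e/2]$ for some $|\sigma|\le h/2$. The initial state therefore lies in $K+\sigma d_e$.

It follows that $1-f_{c_h}(k)=\vol(K+I)/\vol(Z+I)$. Adding $I$ to a convex set lengthens every chord parallel to $d_e$ by $h$, so both volumes are affine in $h\ge0$. Their ratio is therefore constant or strictly monotone in $h$. Hence the smaller of $c_e$ and the threshold for $h=1$ works for every $h>0$.
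\end{proof}

\end{document}
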